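\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem*{semithm}{Semicontinuity theorem}
\newtheorem*{convthm}{Converse theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{poslem}{Positivity lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ker}{Ker}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\NN{\mathbb{N}}
\def\PP{\mathbb{P}}
\def\DD{\mathbb{D}}
\def\HH{\mathbb{H}}
\def\TT{\mathbb{T}}
\def\VV{\mathbb{V}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\rN{\mathrm{N}}

\begin{document}

\title{Optimal semicontinuity of the spectrum at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

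\begin{abstract}
In any family of regular functions on affine manifolds, tame or not, the number of spectral numbers at infinity lying in a closed interval of length one is lower semicontinuous. Conversely, every jump of the spectrum allowed by these inequalities occurs, up to translation, on an isotypic component of a pencil of tame polynomials.
\end{abstract}
\maketitle

\section*{Introduction}

Let $f:U\to\CC$ be any regular function on an affine manifold of pure dimension $n$. For $|t|$ large, the spaces $H^n(U,f^{-1}(t))$ form a variation of mixed Hodge structure. Given $\beta\in\QQ$, write $n-\beta=p+\rho$ with $p\in\ZZ$ and $0\leq\rho<1$, and put
$$
\nu_\beta(f)=\dim\gr_F^p\psi_\rho H^n(U,f^{-1}(t)).
$$
Here $\psi_\rho$ is the part of the limit at $t=\infty$ on which the monodromy, in the coordinate $1/t$, has eigenvalue $e^{-2i\pi\rho}$. We call $\Sp(f)=\sum_\beta\nu_\beta(f)T^\beta$ the {\em spectrum of $f$ at infinity}, and we put $\nu(f;I)=\sum_{\beta\in I}\nu_\beta(f)$. For a weakly tame function this is the spectrum of \cite{Sabbah,NS} (see \S\ref{secsp}). In general, the $\nu_\beta(f)$ are the irregular Hodge numbers of the $n$-th twisted de~Rham cohomology of $(U,f)$, by \cite{QZ}. If a finite abelian group $G$ acts on $U$ and preserves $f$, the spectrum is the sum of its components $\Sp^\chi(f)$, indexed by the characters $\chi$ of $G$.

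N\'emethi and Sabbah \cite{NS} proved that, in an analytic family $(f_s)$ {\em all of whose members are weakly tame}, one has $\nu(f_0;I)\leq\nu(f_s;I)$ for every {\em half-open} interval $I={}]\gamma,\gamma+1]$. This is the counterpart at infinity of the theorem of Varchenko \cite{Varchenko} and Steenbrink \cite{Steenbrink}. A result for $(*)$-polynomials is in \cite{GN}, and topological proofs of versions modulo $2$ are in \cite{BN,BNR}. Without tameness, Maxim and Messina \cite{MM} recently proved the semicontinuity of $\dim\gr^p_FH^{n-1}(f_s^{-1}(c))$, with $c$ general, for families of polynomials of fixed degree. This corresponds to half-open intervals with integral endpoints.

We remove the tameness assumption, and we replace half-open intervals with closed ones.

\begin{semithm}
Let $\pi:\cU\to B$ be a smooth affine morphism of complex algebraic varieties, of relative dimension $n$. Let $f$ be a regular function on $\cU$, with restriction $f_b$ to $\pi^{-1}(b)$. Then, for every $\gamma\in\QQ$, the function $b\mapsto\nu(f_b;[\gamma,\gamma+1])$ is lower semicontinuous for the Zariski topology. Likewise, for an analytic family over a germ of smooth curve $(S,0)$,
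$$
\nu(f_0;[\gamma,\gamma+1])\leq\nu(f_s;[\gamma,\gamma+1]).
$$
If a finite abelian group acts on $\cU$ and preserves $\pi$ and $f$, the same holds for each $\nu^\chi$.
\end{semithm}

An analytic family means here a smooth affine family defined by polynomials with coefficients in $\cO_{S,0}$. Replacing $\gamma$ with $\gamma+\varepsilon$ gives back the theorem of \cite{NS}. The new inequalities are stronger, already for tame polynomials in two variables. Indeed, the Newton polygons (see \S\ref{secdwork}) give
$$
\Sp(x^2+y^3+x^3y^3)-\Sp(x^3+y^6)=\sum_{j=2}^{10}(-1)^jT^{j/6}.
$$
This difference has nonnegative mass on every half-open interval of length one, but has mass $-1$ on $[\frac12,\frac32]$. So the first polynomial cannot degenerate to the second, a fact which half-open intervals do not detect.

Open intervals, on the other hand, are not allowed. The polynomials $f_s=x^3+y^5+sx^2y^2$ are all tame. The eight spectral numbers of $f_0$ lie in $]\frac12,\frac32[$, whereas for $s\neq0$ the spectral numbers are
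$$
\tfrac12,\ \tfrac7{10},\ \tfrac56,\ \tfrac9{10},\ 1,\ \tfrac{11}{10},\ \tfrac76,\ \tfrac{13}{10},\ \tfrac32 .
$$

\medskip
Our second result is that closed intervals give all the constraints on the jump of the spectrum which are invariant by translation. For $d:\QQ\to\ZZ$ with finite support, put $d(I)=\sum_{\beta\in I}d(\beta)$ and $d^\pm=\max(\pm d,0)$.

\begin{convthm}
For such a function $d$, the following are equivalent.

{\rm(a)} One has $d([\gamma,\gamma+1])\geq0$ for every $\gamma\in\QQ$.

{\rm(b)} There exist $N\geq3$, an even $n>N+1$, a finite diagonal group $G$ preserving the tame polynomials
\begin{equation}\label{dwork}
f_s=x_1^N+\dots+x_n^N+s\,x_1\cdots x_{N+1},
\end{equation}
and a character $\chi$ of $G$, such that, for all $\beta\in\QQ$ and $s\neq0$,
$$
\nu^\chi_{\beta+n/2}(f_0)=d^-(\beta),\qquad\nu^\chi_{\beta+n/2}(f_s)=d^+(\beta).
$$

{\rm(c)} For every $L>0$ there exist a linear pencil of polynomials $P_s$ and an integer $\kappa$ such that, for $|\beta|\leq L$ and $s\neq0$,
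$$
\nu_{\beta+\kappa}(P_0)=d^-(\beta),\qquad\nu_{\beta+\kappa}(P_s)=d^+(\beta).
$$
\end{convthm}

\begin{cor}
Let $I$ be a nonempty bounded interval with rational endpoints. The inequality $\nu(f_0;I+\gamma)\leq\nu(f_s;I+\gamma)$ holds for all families and all $\gamma\in\QQ$ if and only if the length of $I$ is a positive integer and $I$ is not open.
\end{cor}

Since the monodromy is defined over $\QQ$, a general $d$ cannot be the jump of a whole spectrum. This is the reason for the group in (b) and for the bound $L$ in (c). The polynomials in (c) are not claimed to be tame, and we do not describe the jumps which occur in a fixed dimension.

\medskip
The first theorem is proved in \S\ref{secproof}. As in \cite{Varchenko,Steenbrink,NS}, we read the spectrum on cyclic coverings. As in \cite{NS,MM}, Artin's vanishing theorem lets us compare the special fibre with the limit of the general one. The additional point is that closed intervals are counted by a sum of Hodge numbers over a quadrant, and that this sum is semicontinuous although it involves the weight filtration. The converse is proved in \S\ref{secconv}. It is suggested by Katz's description \cite{Katz} of the eigenspaces of the Dwork family as hypergeometric sheaves; compare also with the formula of \cite{SY} for confluent hypergeometric equations.

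We use Saito's algebraic mixed Hodge modules \cite{Saito}, simply called modules. We denote by $\cH^i$ the cohomology modules of a complex (they lift perverse cohomology) and by $\DD$ the duality. All modules carry an action of $G$, which may be trivial, and the exponent $\chi$ denotes an eigenspace after complexification.

\section{The spectrum of a module on the affine line}\label{secsp}

Let $M$ be a module on the line $\CC$ with coordinate $t$. Away from a finite set, $M$ is smooth, that is, equal to $\VV[1]$ for an admissible variation $\VV$. Let $\cV^{\geq\rho}$ and $\cV^{>\rho}$ be Deligne's lattices at $\infty$, on which the residue has eigenvalues in $[\rho,\rho+1[$ and $]\rho,\rho+1]$ respectively. Then $\psi_\rho\VV=\cV^{\geq\rho}/\cV^{>\rho}$, with the induced Hodge filtration, and it only depends on $\rho$ modulo $\ZZ$. Define $\Sp^\chi(M)=\sum_\beta\nu^\chi_\beta(M)T^\beta$ as
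\begin{equation}\label{defsp}
\sum_{p,\ 0<\rho\leq1}\dim\gr_F^p\psi_\rho\VV^\chi\,T^{p+\rho}
+\sum_{p,\,i}(-1)^i\dim\gr_F^pH^i_c(\CC,M)^\chi\,T^p.
\end{equation}
This is additive in exact sequences, so it extends to complexes. It vanishes on constant modules, and it is multiplied by $T$ under the Tate twist $(-1)$.

In the Grothendieck group of Hodge structures, the cohomology of a punctured neighbourhood of $\infty$ gives
$$
[R\Gamma(\CC,M)]-[R\Gamma_c(\CC,M)]=[\psi_0\VV(-1)]-[\psi_0\VV].
$$
Hence \eqref{defsp} is unchanged if one replaces at the same time $H^i_c$ with $H^i$ and the range $0<\rho\leq1$ with $0\leq\rho<1$. Duality exchanges these two expressions, since $\gr^p_F\psi_\rho\VV$ is dual to $\gr_F^{-p-1}\psi_{1-\rho}\VV^\vee(1)$. Thus $\nu_\beta^\chi(\DD M)=\nu_{-\beta}^{\bar\chi}(M)$. Using a $G$-invariant polarization, we get
\begin{equation}\label{sym}
\nu^\chi_\beta(M)=\nu^{\bar\chi}_{w-\beta}(M)\qquad\text{if $M$ is pure of weight $w$.}
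\end{equation}

\begin{lem}
For $f:U\to\CC$ as in the introduction, $\Sp(f)=\Sp(\cH^nf_!\QQ_U)$.
\end{lem}

\begin{proof}
Let $K$ be the cone of $R\Gamma(U,\QQ)\otimes\QQ_\CC\to f_*\QQ_U$. It has no global cohomology. The same holds for $\cH^nK$, since a module on $\CC$ has cohomology in degrees $-1$ and $0$ only. The variation attached to $\cH^nK$ is $H^n(U,f^{-1}(t))$, and $\cH^nK$ differs from $\cH^nf_*\QQ_U$ by constant modules. The second expression of the spectrum therefore gives $\Sp(\cH^nf_*\QQ_U)=\sum\nu_\beta(f)T^{n-\beta}$. Finally, $\DD\cH^nf_!\QQ_U=\cH^nf_*\QQ_U(n)$.
\end{proof}

Accordingly we put $\Sp^\chi(f)=\Sp^\chi(\cH^nf_!\QQ_U)$, where $g\in G$ acts by $(g^{-1})^*$.

If $f$ is weakly tame, the modules $\cH^if_*\QQ_U$ with $i\neq n$ have no vanishing cycles \cite[\S\S1,\,3]{NS}, so they and their duals are constant. In that case
\begin{equation}\label{conc}
\Sp^\chi(f)=\Sp^\chi(f_!\QQ_U[n]).
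\end{equation}
Sabbah's comparison theorem (\cite{Sabbah}; it is formula $(**)$ in \cite[\S4]{NS}) says, in our notation, that $\beta$ has multiplicity $\nu_{n-\beta}(f_*\QQ_U[n])$ in the spectrum of the Brieskorn lattice. So $\Sp(f)$ is then the spectrum considered in \cite{NS}.

\section{Cyclic coverings}\label{seccov}

Fix $c\in\CC$ and $k\geq1$, and let $j:\CC-\{c\}\hookrightarrow\CC$ be the inclusion. Let $\cK$ be the variation of type $(0,0)$ on $\CC-\{c\}$ which is the direct image of $\QQ$ by the covering $z^k=t-c$. Under the group $\mu_k$ it splits into flat line bundles $\cK_\alpha=\cO\cdot(t-c)^\alpha$, with $\alpha\in\frac1k\ZZ$ and $0\leq\alpha<1$. Put
$$
A(M)=R\Gamma_c\bigl(\CC,j_*(j^*M\otimes\cK)\bigr).
$$

This complex has no cohomology in negative degrees, by Artin's theorem, nor in degrees $>1$. Its $H^1$ is dual to the space of global sections of the ordinary cohomology sheaf of degree $-1$ of a perverse sheaf of the form $j_!(\cdot)$. Such a section vanishes near $c$, so it has finite support, so it is zero by perversity. Therefore $A$ is an {\em exact} functor from modules to mixed Hodge structures with an action of $G\times\mu_k$. Let $A^\chi_\alpha(M)$ be the eigenspace corresponding to $\chi$ and $\cK_\alpha$.

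\begin{lem}
If $M$ is smooth at $c$, then for every $p\in\ZZ$
\begin{equation}\label{half}
\dim\gr_F^pA_\alpha^\chi(M)=\nu^\chi\bigl(M;\,]p-1+\alpha,p+\alpha]\bigr).
\end{equation}
\end{lem}

\begin{proof}
For $\alpha=0$ this follows from \eqref{defsp}, from the exact sequence
\begin{equation}\label{gysin}
0\longrightarrow M\longrightarrow j_*j^*M\longrightarrow\VV_c(-1)\longrightarrow0,
\end{equation}
and from the fact that $\dim\gr_F^p$ is the same for $\VV_c^\chi$ and for its limit.

For other $\alpha$ we compute degrees of Hodge bundles, as in \cite{DS}. Both sides are additive, and they clearly agree if $M$ has finite support. So we may assume that $M$ is the extension by zero of $\VV[1]$, where $\VV$ is a pure variation on the complement of a finite set $\Sigma\not\ni c$. Put $D=\Sigma\cup\{c,\infty\}$. Let $\cE_\alpha$ be the extension of $\VV^\chi\otimes\cK_\alpha$ to $\PP^1$ whose residues have eigenvalues in $[0,1[$ at $c$ and in $]0,1]$ at the other points of $D$. Its logarithmic de~Rham complex computes $A^\chi_\alpha(M)$ with its Hodge filtration, and the spectral sequence degenerates (\cite{Zucker}, \cite[2.14, 3.11]{Saito}). Writing $e$ for the Euler characteristic, we get
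\begin{align*}
\dim\gr^p_FA^\chi_\alpha(M)&=e\bigl(\gr_F^{p-1}\cE_\alpha\otimes\Omega^1(\log D)\bigr)-e(\gr^p_F\cE_\alpha)\\
&=\deg\gr_F^{p-1}\cE_\alpha-\deg\gr^p_F\cE_\alpha+C_p,
\end{align*}
with $C_p$ independent of $\alpha$. Division by $(t-c)^\alpha$ identifies $\cE_\alpha$ with the subsheaf of $\cE_0$ obtained by replacing $\cV^{>0}$ with $\cV^{>\alpha}$ at infinity. Hence
$$
\deg\gr^p_F\cE_\alpha=\deg\gr^p_F\cE_0-\nu^\chi(M;\,]p,p+\alpha]).
$$
Passing from $0$ to $\alpha$ thus adds $\nu^\chi(M;\,]p,p+\alpha])-\nu^\chi(M;\,]p-1,p-1+\alpha])$ to both sides of \eqref{half}.
\end{proof}

If $H$ is an eigenspace of a finite abelian group acting on a mixed Hodge structure, put $h^{p,q}(H)=\dim\gr^p_F\gr^W_{p+q}H$ and
$$
Q_{a,b}(H)=\sum_{p\leq a,\ q\leq b}h^{p,q}(H).
$$
For $w\in\ZZ$, put $w_\alpha=w$ if $\alpha\neq0$, and $w_0=w+1$.

\begin{prop}
Let $M$ be smooth at $c$ and of weights $\leq w$. Then $A^\chi_\alpha(M)$ has weights $\leq w_\alpha$ and, for every $m\in\ZZ$,
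\begin{equation}\label{closed}
0\leq\nu^\chi\bigl(M;[m-1+\alpha,m+\alpha]\bigr)\leq Q_{m,w_\alpha-m}\bigl(A^\chi_\alpha(M)\bigr).
\end{equation}
The second inequality is an equality if $M$ is pure of weight $w$.
\end{prop}

\begin{proof}
The functor $R\Gamma_c$ does not increase weights. On the part of $\cK$ where $\mu_k$ acts nontrivially one has $j_*=j_!$, and on the invariant part one uses \eqref{gysin}. This gives the first assertion.

Assume that $M$ is pure of weight $w$, and write $h^{p,q}=h^{p,q}(A^\chi_\alpha(M))$. The complex conjugate of $A^\chi_\alpha(M)$ is $A^{\bar\chi}_{\alpha'}(M)$, where $\alpha'\in[0,1[$ is congruent to $-\alpha$. Note that $w-\alpha'=w_\alpha-1+\alpha$. From \eqref{half} and \eqref{sym} we obtain
\begin{align*}
\sum_ph^{p,q}&=\nu^{\bar\chi}\bigl(M;\,]q-1+\alpha',q+\alpha']\bigr)\\
&=\nu^\chi\bigl(M;[w_\alpha-q-1+\alpha,w_\alpha-q+\alpha[\,\bigr).
\end{align*}
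Summing \eqref{half} over $p>m$, and the last equality over $q>w_\alpha-m$, gives
$$
\sum_{\beta>m+\alpha}\nu_\beta^\chi(M)=\sum_{p>m}h^{p,q},\qquad
\sum_{\beta<m-1+\alpha}\nu_\beta^\chi(M)=\sum_{q>w_\alpha-m}h^{p,q}.
$$
No nonzero $h^{p,q}$ occurs in both sums, because the weights are $\leq w_\alpha$. Subtracting them from $\sum\nu^\chi_\beta(M)=\sum h^{p,q}$ gives the required equality.

In general, apply this to each $\gr^W_vM$ with $v\leq w$, and use that $Q_{a,b}$ is additive and nondecreasing in $b$.
\end{proof}

\section{Positivity}\label{secpos}

In this section $S$ is a smooth connected algebraic curve, and $s$ is a local coordinate at a point $0\in S$.

\begin{lem}
Let $\HH$ be an admissible variation of mixed Hodge structure on $S-\{0\}$, with an action of a finite abelian group, and let $\eta$ be a character. Let $H_0$ be a stable mixed Hodge substructure of the unipotent part of the limit at $0$, killed by the logarithm $\rN$ of the monodromy. If $\HH^\eta$ has weights $\leq a+b$, then
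\begin{equation}\label{quadrant}
Q_{a,b}(H_0^\eta)\leq Q_{a,b}(\HH^\eta_s)\qquad(s\neq0).
\end{equation}
\end{lem}

\begin{proof}
The limits of the subvariations $W_v\HH$ are mixed Hodge substructures of the limit of $\HH$. They induce a filtration of $H_0$, whose graded pieces embed in the kernel of $\rN$ on the limits of the $\gr^W_v\HH$. Since $Q_{a,b}$ is additive, we may assume that $\HH$ is pure, of weight $v\leq a+b$. Then
$$
Q_{a,b}(\HH^\eta_s)=\sum_{v-b\leq p\leq a}\dim\gr^p_F\HH^\eta_s,
$$
and the right-hand side can be computed on the limit. By Schmid's theorem \cite{Schmid}, the bigraded space attached to the unipotent part of the limit of $\HH^\eta$ is a direct sum of $\rN$-strings, each having one basis vector of each of the types
$$
(p,q),\ (p+1,q+1),\ \dots,\ (v-q,v-p)
$$
for some $(p,q)$ with $p+q\leq v$. Moreover, the Hodge numbers of $\Ker\rN$ count the first terms $(p,q)$. If $p\leq a$ and $q\leq b$, the nonempty intervals of integers $[p,v-q]$ and $[v-b,a]$ intersect. So each string counted by $Q_{a,b}(\Ker\rN)$ contributes at least $1$ to $Q_{a,b}(\HH_s^\eta)$.
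\end{proof}

Let $i_s$ denote the inclusion of the fibre over $s$, in $\CC\times S$ or in $S$. For a module $\cM$ on one of these spaces, put $\cM_s=\cH^{-1}i_s^*\cM$. The functor $i_s^*$ has amplitude $[-1,0]$. Hence $\cM\mapsto\cM_s$ is left exact, and
\begin{equation}\label{bottom}
\cH^{-1}i_s^*K=(\cH^0K)_s\qquad\text{if $\cH^iK=0$ for all $i<0$.}
\end{equation}

\begin{poslem}
Let $\cM$ be any module on $\CC\times S$, and let $I=[\gamma,\gamma+1]$ with $\gamma\in\QQ$. Then $\nu^\chi(\cM_0;I)\leq\nu^\chi(\cM_s;I)$ for all but finitely many $s\in S$.
\end{poslem}

\begin{proof}
We will delete finitely many points of $S-\{0\}$ when needed. So we may assume that, for $s\neq0$, the inclusion $i_s$ is noncharacteristic for all the $\gr^W_v\cM$. The function $\nu^\chi(\,\cdot\,;I)$ is additive, and it is nonnegative by \eqref{closed}. Left exactness then gives
$$
\nu^\chi(\cM_s;I)\leq\sum_v\nu^\chi\bigl((\gr^W_v\cM)_s;I\bigr),
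$$
with equality if $s\neq0$. We may thus assume that $\cM$ is pure, say of weight $w+1$. Then $\cM_0$ has weights $\leq w$, and $\cM_s$ is pure of weight $w$ for $s\neq0$.

Write $\gamma=m-1+\alpha$ with $m\in\ZZ$ and $0\leq\alpha<1$, and let $k$ be a denominator of $\alpha$. Take a stratification of $\CC\times S$ adapted to $\cM$ and to $\CC\times\{0\}$. Choose $c$ such that $(c,0)$ lies in a one-dimensional stratum. We may assume that $(c,s)$ lies in the open stratum for $s\neq0$. Near each point of $\{c\}\times S$, the complex underlying $\cM$ is then the pull-back of a complex on $S$.

Let $J$ be the inclusion of the complement of $\{c\}\times S$, let $\mathrm{pr}$ be the projection to $S$, and put
$$
\cA=\mathrm{pr}_!\,J_*(J^*\cM\otimes\cK).
$$
By the choice of $c$, every $\cM_s$ is smooth at $c$, and $J_*$ commutes here with $i_s^*$. The functor $\mathrm{pr}_!$ always does. Therefore $i_s^*\cA=A(i_s^*\cM)$ for all $s$, including $s=0$. As $J_*$ is exact and $\mathrm{pr}$ is affine, Artin's theorem gives $\cH^i\cA=0$ for $i<0$. From \eqref{bottom} and the exactness of $A$ we deduce
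$$
A(\cM_s)=(\cH^0\cA)_s\qquad\text{for all $s\in S$.}
$$
We may assume that $\cH^0\cA=\HH[1]$ on $S-\{0\}$, for an admissible variation $\HH$. Then $A(\cM_s)=\HH_s$ for $s\neq0$. By \cite[2.24]{Saito}, $A(\cM_0)$ is the kernel of the morphism $\mathrm{can}$ from the unipotent nearby cycles of $\cH^0\cA$ to its vanishing cycles. So it is a substructure of the unipotent limit of $\HH$, and it is killed by $\rN=\mathrm{var}\circ\mathrm{can}$.

The proposition of \S\ref{seccov} and \eqref{quadrant} now give, for $s\neq0$,
\begin{align*}
\nu^\chi(\cM_0;I)&\leq Q_{m,w_\alpha-m}\bigl(A^\chi_\alpha(\cM_0)\bigr)\\
&\leq Q_{m,w_\alpha-m}\bigl(A^\chi_\alpha(\cM_s)\bigr)=\nu^\chi(\cM_s;I).\qedhere
\end{align*}
\end{proof}

\section{Proof of the semicontinuity theorem}\label{secproof}

Assume first that $B=S$ is a smooth algebraic curve. Since $(f,\pi):\cU\to\CC\times S$ is affine, the complex $K=(f,\pi)_!\QQ_\cU[n+1]$ has no cohomology module in negative degree. Base change and \eqref{bottom} give $(\cH^0K)_s=\cH^nf_{s!}\QQ$ for every $s$. The positivity lemma, applied to $\cH^0K$, gives the inequality between any point of $S$ and a general point.

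For an arbitrary $B$, the function $b\mapsto\Sp^\chi(f_b)$ is constructible. By noetherian induction it is enough to see that it is generically constant when $B$ is irreducible. After shrinking $B$, we may assume that $B$ is smooth and that $(f,\pi)_!\QQ_\cU$, extended by zero to $\PP^1\times B$, has locally constant cohomology sheaves on a divisor which is finite \'etale over $B$, and on its complement. We may also assume that this divisor contains $\{\infty\}\times B$ and avoids some $\{c\}\times B$. The eigenvalues of the monodromy at infinity are then independent of $b$; let $k$ be a common multiple of their orders. By base change, the $A(\cH^nf_{b!}\QQ)$ are the fibres of a variation of mixed Hodge structure on $B$. Hence the numbers \eqref{half} are constant, and they determine the spectrum.

If $b_0$ is in the closure of a locally closed subvariety $B'$ on which the spectrum is constant, there is a morphism from a smooth pointed curve $(S,0)$ to $(B,b_0)$ which sends $S-\{0\}$ into $B'$. Lower semicontinuity thus follows from the case of curves.

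Finally, an analytic family, together with its group action, descends to a smooth affine family over $B=\operatorname{Spec}R$, for some finitely generated subalgebra $R$ of $\cO_{S,0}$ \cite[8.8.2, 17.7.8]{EGA}. A nonzero element of $R$ does not vanish for small $s\neq0$. So the map $S\to B$ sends these points into the dense open set where the spectrum takes its generic value, and the algebraic case applies.\hfill\qed

\begin{rem}
The affineness assumption cannot be dropped. For $f_s=sx$ on $\CC\times\PP^1$ and $t\neq0$, the space $H^2(\CC\times\PP^1,f_s^{-1}(t))$ is nonzero only when $s=0$.
\end{rem}

\section{Dwork polynomials}\label{secdwork}

We need an equivariant form of a known computation (see \cite{DK}, and \cite[\S12]{Sabbah} for convenient polynomials). Let $\TT$ be a torus of dimension $n$, on which $G$ acts through a homomorphism $G\to\TT$. A monomial $x^a$ defines a character $\chi_a:g\mapsto g^a$ of $G$. Let $h$ be an invariant Laurent polynomial, and let $\Delta$ be the convex hull of $0$ and of the exponents of $h$. Assume that $\dim\Delta=n$ and that $h$ is nondegenerate on the faces of $\Delta$ not containing $0$. For a lattice point $a$ in the cone over $\Delta$, put $\deg a=\min\{r\geq0\mid a\in r\Delta\}$.

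\begin{lem}
With $a$ running through the lattice points of this cone,
\begin{equation}\label{newton}
\Sp^\chi(h_!\QQ_\TT[n])=(1-T)^n\sum_{\chi_a=\chi}T^{\deg a}.
\end{equation}
\end{lem}

\begin{proof}
Let $Y$ be a smooth projective toric variety whose fan refines the normal fan of $\Delta$, and let $D=Y-\TT$. For $c$ general, the divisor of $h-c$ is $Z-P$, where $P$ is the nef toric divisor with polytope $\Delta$, and $Z$ is smooth and transversal to the strata of $D$. Fix a rational $\alpha\in{}]0,1[$. The compactly supported cohomology of $h^*\cK_\alpha$ on $\TT-Z$, with its Hodge filtration, is computed by the logarithmic de~Rham complex of the extension with residues in $]0,1]$. This extension is
$$
\cL=(h-c)^\alpha\,\cO_Y(-\lfloor\alpha P\rfloor-D).
$$
Put $\Omega^p=\Omega_Y^p(\log(D+Z))$. Let $\nu^\chi$ refer to the left-hand side of \eqref{newton}, and let $e^\chi$ be the $\chi$-part of the Euler characteristic on $Y$. By \eqref{half},
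$$
\nu^\chi(\,]p-1+\alpha,p+\alpha])=(-1)^{n+p}e^\chi(\Omega^p\otimes\cL).
$$
The bundle $\Omega^1_Y(\log D)$ is equivariantly trivial. So the residue along $Z$ gives $[\Omega^1]=(n+1)[\cO_Y]-[\cO_Y(-P)]$ in equivariant $K$-theory, and hence
$$
\sum_p(-y)^p[\Omega^p]=(1-y)^{n+1}\sum_{m\geq0}y^m[\cO_Y(-mP)].
$$
The Serre dual of $\cL(-mP)$ is $\cO_Y(\lfloor(m+\alpha)P\rfloor)$. As the integral part of a nef toric $\QQ$-divisor, it has no higher cohomology \cite[\S9.3]{CLS}, and its sections have as a basis the $x^a$ with $\deg a\leq m+\alpha$. The group acts on the dual of $\CC x^a$ by $\chi_a$. Dividing by $1-y$, we get
$$
\sum_py^p\sum_{\beta\leq p+\alpha}\nu^\chi_\beta=(1-y)^n\sum_{m\geq0}y^m\,\#\{a\mid\chi_a=\chi,\ \deg a\leq m+\alpha\}.
$$
So the two sides of \eqref{newton} have the same sum of coefficients up to any nonintegral rational exponent, and they are equal.
\end{proof}

Fix $N\geq3$. We call {\em chain} a family $\xi=(\xi_j)_{j\in\ZZ/N}$ of elements of $\frac1N\ZZ$ such that the numbers
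$$
k_j(\xi)=\xi_{j-1}-\xi_j+1+1/N
$$
are nonnegative integers. Their sum is then $N+1$. To a chain we attach
$$
E^-_\xi=\sum_{k_j(\xi)=0}T^{\xi_j},\qquad E^+_\xi=\sum_j\ \sum_{0<l<k_j(\xi)}T^{\xi_j+l}.
$$

Consider now the polynomials \eqref{dwork}. They are convenient. They are also nondegenerate, since the exponents lying on a face which does not contain $0$ are linearly independent. So they are tame \cite{Broughton}. They are invariant under
$$
G_0=\{\zeta\in\mu_N^n\mid\zeta_1\cdots\zeta_{N+1}=1\}.
$$
The characters of $G_0$ are the $\chi_v$ with $v\in(\ZZ/N)^n$, and $v$ is unique up to a multiple of the exponent $\epsilon$ of $x_1\cdots x_{N+1}$. We write $\Sp^v$ for $\Sp^{\chi_v}$. Denoting by $\{\cdot\}$ the fractional part, put
$$
\xi_j(v)=\sum_{i\leq N+1}\Bigl\{\frac{v_i+j}N\Bigr\}+\sum_{i>N+1}\Bigl\{\frac{v_i}N\Bigr\}.
$$
This is a chain, with $k_j=\#\{i\leq N+1\mid v_i+j=0\}$.

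\begin{prop}
If $v_i=0$ for some $i>N+1$, then $\Sp^v(f_s)=0$ for all $s$. Otherwise $\Sp^v(f_0)=E^-_{\xi(v)}$, and $\Sp^v(f_s)=E^+_{\xi(v)}$ for $s\neq0$.
\end{prop}

\begin{proof}
By \eqref{conc}, $\Sp^v(f_s)$ is the alternating sum of the expressions \eqref{newton} over the coordinate tori of $\CC^n$. Each variable $x_i$ with $i>N+1$ contributes to it a factor $T^{\{v_i/N\}}$ if $v_i\neq0$, and a factor $1-1=0$ if $v_i=0$. So we may assume that $n=N+1$. The exponents $a$ with $\chi_a=\chi_v$ form the $N$ disjoint classes $v+j\epsilon$ modulo $N$.

For $s=0$ one has $\deg a=|a|/N$, where $|a|=\sum a_i$. The same factorization holds on each class, and gives $\Sp^v(f_0)=\sum_{k_j=0}T^{\xi_j}$. The open torus alone contributes $\sum_jT^{\xi_j}$.

For $s\neq0$, only the contribution of the open torus changes. Write $a=a'+m\epsilon$ with $m\in\NN$ and $\min a'_i=0$. Then $\deg a=m+|a'|/N$. The sum of $T^{|a'|/N}$ over those $a'$ which lie in the class $v+j\epsilon$ is $T^{\xi_j}(1-T^{k_j})/(1-T)^n$. So the open torus contributes $\sum_jT^{\xi_j}(1-T^{k_j})/(1-T)$, and
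\[
\Sp^v(f_s)=\sum_{k_j=0}T^{\xi_j}+\sum_jT^{\xi_j}\Bigl(\frac{1-T^{k_j}}{1-T}-1\Bigr)=E^+_{\xi(v)}.\qedhere
\]
\end{proof}

\section{Proof of the converse theorem}\label{secconv}

By the semicontinuity theorem, each of (b) and (c) implies (a). Assume from now on that (a) holds. Put $r=d(\QQ)$, and choose $N\geq\max(3,r)$ such that $d$ is supported in $\frac1N\ZZ$.

\begin{lem}
One has $r\geq0$, and there exist chains $\xi^1,\dots,\xi^r$ such that, for both signs,
$$
\sum_\beta d^\pm(\beta)T^\beta=\sum_{i=1}^rE^\pm_{\xi^i}.
$$
\end{lem}

\begin{proof}
For $x\in\frac1N\ZZ$ put $\Phi(x)=\sum_{\beta\leq x}d(\beta)$. Condition (a), for $\gamma=x+1/(2N)$ and for $\gamma=x$, reads
$$
\Phi(x+1)\geq\Phi(x),\qquad\Phi(x+1)\geq\Phi(x-1/N).
$$
By the first inequality, $\Phi$ is nondecreasing on each class modulo $\ZZ$, and goes from $0$ to $r$. For $1\leq i\leq r$, let $\xi^i_j$ be the largest $x\in j/N+\ZZ$ with $\Phi(x)<i$. The second inequality gives $\Phi(\xi^i_j-1-1/N)<i$, that is, $k_j(\xi^i)\geq0$. So $\xi^i$ is a chain.

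For $x\in j/N+\ZZ$ we have
$$
\Phi(x)\geq i\iff x>\xi^i_j,\qquad\Phi(x-1/N)\geq i\iff x\geq\xi^i_j+k_j(\xi^i).
$$
Thus $T^x$ occurs in $E^+_{\xi^i}$ exactly when $\Phi(x-1/N)<i\leq\Phi(x)$, and in $E^-_{\xi^i}$ exactly when $\Phi(x)<i\leq\Phi(x-1/N)$, in both cases with coefficient $1$. Since $d(x)=\Phi(x)-\Phi(x-1/N)$, summing over $i$ gives the lemma.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
Let $n$ be any sufficiently large even integer. If $r=0$, then $d=0$, and we take $G=G_0$ with the trivial character. Otherwise we define $v^1,\dots,v^r\in(\ZZ/N)^n$, each made of three blocks.

$\bullet$ The first block of $v^i$ has length $N+1$ and contains the value $-j$ exactly $k_j(\xi^i)$ times. Then $\xi_j(v^i)-\xi^i_j$ is an element of $\frac1N\ZZ$ independent of $j$.

$\bullet$ The second block is indexed by the pairs $(l,m)$ with $1\leq l\leq r$ and $2\leq m\leq N-1$. Its entries are $\delta_{il}-m$, where $\delta_{il}$ is the Kronecker symbol. They are all nonzero.

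$\bullet$ The third block consists of the remaining $n'$ entries. They are nonzero, and are chosen so that $\xi_j(v^i)=\xi_j^i+n/2$. This is possible for $n$ large, since $n-n'$ is fixed, $N\geq3$, and the contribution of this block can be any element of $\frac1N\ZZ$ between $n'/N$ and $n'-n'/N$.

\smallskip
Consider the vectors $v=\sum u_iv^i$, with $u_i\in\ZZ/N$ and $\sum u_i=1$. The corresponding characters $\chi_v$ form a coset in the character group of $G_0$. So they are exactly the extensions to $G_0$ of some character $\chi$ of some subgroup $G$, and $\Sp^\chi(f_s)$ is the sum of their spectra.

The entry of index $(l,m)$ of $v$ is $u_l-m$. By the proposition of \S\ref{secdwork}, $\Sp^v(f_s)=0$ unless every $u_l$ is $0$ or $1$. As $\sum u_l=1$ and $r\leq N$, this forces $v$ to be one of the $v^i$. The characters $\chi_{v^i}$ are distinct, as their second blocks show. Hence $\Sp^\chi(f_s)=\sum_i\Sp^{v^i}(f_s)$. By the same proposition this is $T^{n/2}\sum_iE^-_{\xi^i}$ for $s=0$, and $T^{n/2}\sum_iE^+_{\xi^i}$ for $s\neq0$. The lemma now gives (b).
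\end{proof}

\begin{proof}[Proof of {\rm(c)}]
Keep $f_s$, $G$ and $\chi$ as above. We will move the various isotypic components far from each other. For a character $\eta$ of $G$, write $\eta(g)=e^{-2i\pi\langle\eta,g\rangle}$ with $0\leq\langle\eta,g\rangle<1$. The vectors $(\langle\eta,g\rangle)_{g\in G}$ are pairwise distinct. So there are positive multiples $m_g$ of $N$ such that the integers
$$
\omega(\eta)=\sum_{g\in G}m_g\langle\eta,g\rangle
$$
are at mutual distance $>L+n$. Let $g_1,\dots,g_R$ be a list in which each $g$ appears $m_g$ times. Let $\mu_N^R$ act on $\CC^n\times(\CC^*)^R$, with coordinates $(x,z)$, the $l$-th generator acting by $g_l$ on $x$ and multiplying $z_l$ by $e^{2i\pi/N}$. The function $f_s(x)+\sum z_l^N$ is invariant, and induces a function $F_s$ on the quotient $V$.

The function $f_s(x)+\sum z_l^N$ satisfies \eqref{conc}. Indeed, the extension by zero to $\CC^{n+R}$ of the constant module on $\CC^n\times(\CC^*)^R$ is a successive extension of the constant modules on the subspaces where some of the $z_l$ vanish, and the function is tame on each of them. So we may compute $\Sp(F_s)$ from \eqref{newton}, for the trivial character of $\mu_N^R$. A monomial $x^az^b$ is invariant exactly when $\{b_l/N\}=\langle\chi_a,g_l\rangle$ for all $l$, and its degree is $\deg a+|b|/N$. Therefore
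$$
\Sp(F_s)=\sum_\eta T^{\omega(\eta)}\Sp^\eta(f_s).
$$
The exponents of each $\Sp^\eta(f_s)$ lie in $[0,n]$. So only $\eta=\chi$ contributes at distance $\leq L$ from $\omega(\chi)+n/2$.

It remains to replace $V$ with an affine space. Multiplying each $x_i$ by a suitable monomial in $z$ gives an invariant function $x'_i$. The $x'_i$ and the $y_l=z_l^N$ identify $V$ with $\CC^n\times(\CC^*)^R$. Write $F_s$ as a polynomial in $x'$, $y$ and the $y'_l=1/y_l$, with coefficients affine in $s$, and put on $\CC^{n+3R}$
$$
P_s=F_s(x',y,y')+\sum_{l=1}^R\lambda_l(y_ly'_l-1).
$$
The locus where all the $y_ly'_l-1$ vanish is $V\times\CC^R$, and the direct image with compact supports from it is $F_{s!}\QQ_V(-R)[-2R]$. On the locus where $y_ly_l'-1$ is the first one not to vanish, $P_s$ can be taken as a coordinate in place of $\lambda_l$, so the direct image has constant cohomology modules. Hence $\Sp(P_s)=T^R\Sp(F_s)$, and (c) holds with $\kappa=\omega(\chi)+n/2+R$.
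\end{proof}

\begin{proof}[Proof of the corollary]
An interval of positive integral length which is not open is a disjoint union of closed or half-open intervals of length one, so the semicontinuity theorem applies to it.

Any other interval has a translate $I\subset{}]0,m[$, for some integer $m\geq1$, which contains rational numbers $x_1<\dots<x_m$ with $x_{i+1}-x_i>1$. Note that $i-1<x_i<i$. Let $d$ be equal to $1$ at $0,1,\dots,m$, to $-1$ at the $x_i$, and to $0$ elsewhere. A closed interval of length one contains at most one $x_i$, and in that case it contains $i-1$ or $i$. So $d$ satisfies (a). Since $d(I)<0$, (c) gives a counterexample.
\end{proof}

\begin{rem}
One can prescribe the two spectra, and not only their difference, if disconnected manifolds are allowed. Let $\nu,\nu':\QQ\to\NN$ have finite support, and assume that $\nu'-\nu$ satisfies (a). Apply the construction in (b) to $\nu'-\nu$ and to $\min(\nu,\nu')$, with the same $N$ and $n$, getting $(G,\chi)$ and $(G',\chi')$. The group $G\times G'$ acts on $(\CC^n\times G')\sqcup(G\times\CC^n)$. Take the function $f_s$ on the first piece and $f_1$ on the second. This is a family of cohomologically tame functions, and its spectra for the character $\chi\chi'$ are $\nu$ at $s=0$ and $\nu'$ at $s\neq0$, both translated by $n/2$.
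\end{rem}

\begin{thebibliography}{99}

\bibitem{BN} M.~Borodzik and A.~N\'emethi, \emph{Spectrum of plane curves via knot theory}, J. London Math. Soc. \textbf{86} (2012), 87--110.

\bibitem{BNR} M.~Borodzik, A.~N\'emethi and A.~Ranicki, \emph{On the semicontinuity of the mod $2$ spectrum of hypersurface singularities}, J. Algebraic Geom. \textbf{24} (2015), 379--398.

\bibitem{Broughton} S.~A. Broughton, \emph{Milnor numbers and the topology of polynomial hypersurfaces}, Invent. Math. \textbf{92} (1988), 217--241.

\bibitem{CLS} D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Grad. Stud. Math., vol.~124, Amer. Math. Soc., 2011.

\bibitem{DK} V.~I. Danilov and A.~G. Khovanskii, \emph{Newton polyhedra and an algorithm for computing Hodge--Deligne numbers}, Math. USSR Izv. \textbf{29} (1987), 279--298.

\bibitem{DS} M.~Dettweiler and C.~Sabbah, \emph{Hodge theory of the middle convolution}, Publ. RIMS \textbf{49} (2013), 761--800.

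\bibitem{GN} R.~Garc\'{\i}a L\'opez and A.~N\'emethi, \emph{Hodge numbers attached to a polynomial map}, Ann. Inst. Fourier \textbf{49} (1999), 1547--1579.

\bibitem{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV}, Publ. Math. IH\'ES \textbf{28} (1966) and \textbf{32} (1967).

\bibitem{Katz} N.~Katz, \emph{Another look at the Dwork family}, Algebra, arithmetic, and geometry~II, Progr. Math., vol.~270, Birkh\"auser, 2009, pp.~89--126.

\bibitem{MM} L.~Maxim and J.~Messina, \emph{On the Hodge theory of fibers of complex polynomial maps}, arXiv:2611.36806.

\bibitem{NS} A.~N\'emethi and C.~Sabbah, \emph{Semicontinuity of the spectrum at infinity}, Abh. Math. Sem. Univ. Hamburg \textbf{69} (1999), 25--35; arXiv:math/9805086.

\bibitem{QZ} Y.~Qin and D.~Zhang, \emph{Classical and irregular Hodge numbers}, arXiv:2603.06040.

\bibitem{Sabbah} C.~Sabbah, \emph{Hypergeometric periods for a tame polynomial}, Port. Math. \textbf{63} (2006), 173--226.

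\bibitem{SY} C.~Sabbah and J.-D. Yu, \emph{Irregular Hodge numbers of confluent hypergeometric differential equations}, \'Epijournal G\'eom. Alg\'ebrique \textbf{3} (2019), Art.~7.

\bibitem{Saito} M.~Saito, \emph{Mixed Hodge modules}, Publ. RIMS \textbf{26} (1990), 221--333.

\bibitem{Schmid} W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973), 211--319.

\bibitem{Steenbrink} J.~H.~M. Steenbrink, \emph{Semicontinuity of the singularity spectrum}, Invent. Math. \textbf{79} (1985), 557--565.

\bibitem{Varchenko} A.~N. Varchenko, \emph{On semicontinuity of the spectrum and an upper estimate for the number of singular points of a projective hypersurface}, Soviet Math. Dokl. \textbf{27} (1983), 735--739.

\bibitem{Zucker} S.~Zucker, \emph{Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e metric}, Ann. of Math. \textbf{109} (1979), 415--476.

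\end{thebibliography}

\end{document}
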